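\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STR}{\mathrm{STR}}
\allowdisplaybreaks

\title{Optimal Recruitment in Two-sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many agents must be added to a double auction before a prior-independent, truthful and budget balanced mechanism obtains the first-best gains from trade of the original market. There are $m$ i.i.d.\ buyers and $n\le m$ i.i.d.\ sellers, and the buyers' distribution first-order stochastically dominates the sellers'. Cai, Liaw, Mehta, and Zhao proved that Seller Trade Reduction (STR) succeeds with a large constant number $c$ of additional agents on each side.

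We determine the optimal constants. For STR, two additional sellers and no additional buyers suffice, and one additional seller never does. For a new randomized mechanism, a \emph{single} additional seller suffices whenever $m\ge20$; for $m=n=1$ this is impossible. A second randomized mechanism achieves $c=1$ in every market. Finally, if only the larger side can be recruited, then $\Theta(\min\{m/n,\sqrt m\})$ additional buyers are necessary and sufficient. This answers a question of Babaioff, Goldner, and Gonczarowski.
\end{abstract}

\section{Introduction}

In a double auction, $n$ sellers each own one copy of an item and $m$ buyers each want one. The designer wishes to maximize the gains from trade (GFT), the total value of the trading buyers less that of the trading sellers. By the theorem of Myerson and Satterthwaite \cite{MS83}, the optimal GFT, called the \emph{first best}, is in general out of reach of mechanisms that are incentive compatible, individually rational and budget balanced.

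For one-sided auctions, Bulow and Klemperer \cite{BK96} showed that one more bidder is worth as much as a mechanism tailored to a regular prior. Babaioff, Goldner, and Gonczarowski \cite{BGG20} brought this viewpoint to double auctions. If all agents have the same distribution, they show that a variant of McAfee's Trade Reduction \cite{McAfee92} with one additional agent beats the original first best. For unrelated distributions no finite number works. They therefore assume that the buyers' distribution $F_B$ first-order stochastically dominates (FSD) the sellers' distribution $F_S$, and prove that $n(m+4\sqrt m)$ additional buyers suffice. For $n=1$ they place the right number between $\log_2m$ and $4\sqrt m$, and ask to close this gap.

Cai, Liaw, Mehta, and Zhao \cite{CLMZ24} showed that a constant suffices if both sides are recruited. For $m\ge n$, Seller Trade Reduction (STR) with $m+c$ buyers and $n+c$ sellers beats the original first best; their proof takes $c\ge20000$. They ask what can be done by recruiting only the smaller side. A further question is whether the conclusion of Bulow and Klemperer holds in its strongest form: is \emph{one} additional agent enough under stochastic dominance? We show that it is, apart from a finite and nonempty set of market sizes.

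\subsection{Our results}

Table~\ref{table:results} compares our bounds with the earlier ones. We write $\OPT(m,n)$ and $\STR(m,n)$ for the expected GFT of the first best and of STR with $m\geq1$ buyers and $n\geq1$ sellers. We call a mechanism \emph{feasible} if it is dominant strategy incentive compatible, individually rational and weakly budget balanced (see Section~\ref{sec:prelim}).

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Recruitment & Previous work & This work: sufficient & This work: necessary\\
\hline
$c$ per side, STR & $O(1)$ \cite{CLMZ24} & $2$ & $2$\\
$c$ per side, any mechanism & $O(1)$ \cite{CLMZ24} & $1$ & $1$\\
\hline
Sellers only, STR & posed in \cite{CLMZ24} & $2$ & $2$\\
Sellers only, any mechanism & posed in \cite{CLMZ24} & $1$ if $m\ge20$; $2$ always & $1$; $2$ if $m=1$\\
\hline
Buyers only, any mechanism & $n(m+4\sqrt m)$ \cite{BGG20} & $1+\lceil\min\{m/n,\sqrt{2m}\}\rceil$ & $\Omega(\min\{m/n,\sqrt m\})$\\
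\hline
\end{tabular}
\caption{Additional agents needed by a feasible prior-independent mechanism to reach $\OPT(m,n)$, for $m\ge n$ and $F_B$ FSD $F_S$. The two upper bounds equal to $1$ use randomized mechanisms.}
\label{table:results}
\end{table}

Our first result concerns the deterministic mechanism studied in \cite{CLMZ24}. It covers all market sizes.

\begin{theorem}\label{thm:str}
Suppose that $F_B$ FSD $F_S$. If $(k-1)\max\{m,k/2\}\ge n$, then
\[
\STR(m,n+k)\ge\OPT(m,n).
\]
In particular, $\STR(m,n+2)\ge\OPT(m,n)$ whenever $m\ge n$.
\end{theorem}

It follows that $\STR(m+2,n+2)\ge\OPT(m+2,n)\ge\OPT(m,n)$ for $m\geq n$, so the main theorem of \cite{CLMZ24} holds with $c=2$.

\begin{remark}\label{rem:sym}
Replacing each value $v$ by $1-v$ and exchanging the roles of buyers and sellers preserves the GFT and the FSD condition (see \cite{BGG20}). Every statement in this paper thus has a mirror image, in which STR becomes Buyer Trade Reduction (BTR).
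\end{remark}

Two sellers is the limit for STR, but not for feasible mechanisms in general.

\begin{theorem}\label{thm:one}
There is a feasible, prior-independent, randomized mechanism with the following property. If $m\ge n$, $m\ge20$ and $F_B$ FSD $F_S$, then its GFT with $m$ buyers and $n+1$ sellers is at least $\OPT(m,n)$.
\end{theorem}

\begin{theorem}\label{thm:pair}
There is a feasible, prior-independent, randomized mechanism with the following property. For all $m,n\ge1$, if $F_B$ FSD $F_S$, then its GFT with $m+1$ buyers and $n+1$ sellers is at least $\OPT(m,n)$.
\end{theorem}

These two mechanisms are truthful in expectation over their own coins. They are individually rational and run no deficit for every outcome of the coins. The numbers of recruits above cannot be lowered.

\begin{proposition}\label{prop:lb}
In each case below, there are distributions with $F_B$ FSD $F_S$ on which the mechanism has GFT less than $\OPT(m,n)$.
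\begin{enumerate}
\item[(a)] STR with one additional seller and any number of additional buyers, for any $m\ge n$.
\item[(b)] Any feasible mechanism with no additional agent, for any $m,n$.
\item[(c)] Any feasible prior-independent mechanism with one additional seller, for $m=n=1$.
\end{enumerate}
\end{proposition}

Part (c) was proved in \cite{BGG20} for deterministic anonymous mechanisms, and part (b) is the classical impossibility. Our last result shows that Theorem~\ref{thm:str} has the right order for all $m$ and $n$, even among mechanisms that are randomized and know the prior.

\begin{theorem}\label{thm:lb}
If $1\le k\le\frac1{600}\min\{n/m,\sqrt n\}$, then there are distributions with $F_B$ FSD $F_S$ on which every feasible mechanism with $m$ buyers and $n+k$ sellers has GFT less than $\OPT(m,n)$.
\end{theorem}

Together with Theorem~\ref{thm:str}, Proposition~\ref{prop:lb}(b) and Remark~\ref{rem:sym}, this shows that for $m\ge n$ the number of additional buyers needed is $\Theta(\min\{m/n,\sqrt m\})$. For a single seller, the answer to the question of \cite{BGG20} is $\Theta(\sqrt m)$.

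\subsection{Additional Related Work}

The closest papers are \cite{BGG20,CLMZ24}. From them we take the model, the mechanism STR, and the idea of comparing agents through a uniformly random order of their quantiles. The two-seller case of Theorem~\ref{thm:str} and Proposition~\ref{prop:lb}(c) may have been announced independently elsewhere. We have no source to cite, and we claim no priority for these two statements.

\paragraph{Randomized double auctions.}
Babaioff and Nisan \cite{BN04} introduced double auctions that cancel the least valuable trade with a fixed probability, including a version that is truthful in expectation. Our mechanisms build on this idea and let the probability depend on the bids. Babaioff, Nisan, and Shaulker \cite{BNS26} study what dominant-strategy mechanisms for bilateral trade gain from weak rather than strong budget balance.

\paragraph{Approximating the first best.}
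Without recruitment, Bayesian mechanisms obtain a constant fraction of the first-best GFT; see \cite{DMSW22} for bilateral trade and \cite{BWZ26} for recent bounds in matching markets. These mechanisms rely on the prior.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Double Auction and Gains From Trade.}
Values are independent and have finite means. Buyers draw from $F_B$ and sellers from $F_S$, and $F_B$ FSD $F_S$ means that $F_B(t)\le F_S(t)$ for all $t$. An allocation selects equally many buyers and sellers to trade. The augmented market has $M$ buyers and $N$ sellers, and $T=M+N$. Recruited agents are called \emph{new} and the others \emph{old}.

\paragraph{Mechanisms.}
Utilities are quasi-linear. A mechanism is \emph{dominant strategy incentive compatible} (DSIC) if, for all bids of the others, truthful bidding maximizes an agent's utility in expectation over the mechanism's coins. It is \emph{individually rational} (IR) if truthful agents never have negative utility. It is \emph{weakly budget balanced} (WBB) if on every profile the buyers pay at least what the sellers receive. Our mechanisms are IR and WBB for every outcome of the coins. Our lower bounds need these two properties only in expectation over the coins.

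\paragraph{First Best and Trade Reduction.}
Sort the bids as $b^{(1)}\ge\dots\ge b^{(M)}$ and $s^{(1)}\le\dots\le s^{(N)}$, breaking ties in a fixed order. Put $b^{(M+1)}=-\infty$ and $s^{(N+1)}=\infty$. Let $r$ be the number of indices $i$ with $b^{(i)}\ge s^{(i)}$. The first $r$ buyers and sellers are \emph{efficient}; they are the ones who trade in the first best. If $r\ge1$, the $r$-th buyer and seller form the \emph{marginal pair}, and we abbreviate
\[
b=b^{(r)},\qquad s=s^{(r)},\qquad b^-=b^{(r+1)},\qquad s^+=s^{(r+1)}.
\]
The marginal buyer is \emph{weak} if $b<s^+$, and the marginal seller is \emph{weak} if $s>b^-$. A marginal agent who is not weak is \emph{strong}.

\begin{definition}[Seller Trade Reduction \cite{BGG20}]
If $b\ge s^+$, all efficient agents trade at price $s^+$. Otherwise the marginal pair is cancelled, the other efficient buyers pay $b$, and the other efficient sellers receive $s$.
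\end{definition}

STR is deterministic, prior-independent and feasible \cite{BGG20}. It does not require an $(r+1)$-th buyer to exist. For $M\ge N$ it coincides with the version in \cite{CLMZ24}.

\section{Two Sellers Suffice for Seller Trade Reduction}\label{sec:str}

\subsection{Proof Techniques}\label{sec:tech}

The proof in \cite{CLMZ24} compares a good event, on which recruitment creates additional trades, with a bad event. We instead write the GFT as an integral over price levels, and compare gain and loss at each level.

Fix a level $t$. A buyer is \emph{active} if her value exceeds $t$, and a seller is \emph{active} if her value is at most $t$. Let $B$ and $S$ count the active buyers and sellers in the augmented market, and let $Y$ and $Z$ count the new ones among them. The first-best GFT is $\int\min\{B,S\}\,dt$. Thus the \emph{gain} from recruitment at level $t$ is
\[
G=\min\{B,S\}-\min\{B-Y,S-Z\}\ge0.
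\]
Each of our mechanisms trades the efficient agents, except that it cancels the marginal pair with some probability $\eta$. (We set $\eta=0$ if $r=0$.) Its expected GFT minus $\OPT(m,n)$ equals
\begin{equation}\label{eq:level}
\int \E\bigl[G-\eta\cdot\ind{s\le t<b}\bigr]\,dt .
\end{equation}
For STR, the subtracted term is the indicator of the event
\[
\cF=\{r\ge1\text{ and }s\le t<b<s^+\}.
\]
On $\cF$ we have $S=r\le B$.

Give each agent an independent uniform quantile $u$, and the value $F_B^{-1}(u)$ or $F_S^{-1}(u)$, where $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. By FSD, a buyer whose quantile exceeds that of a seller has at least that seller's value. Call an agent \emph{low} if her quantile is at most $F_S(t)$, and \emph{high} otherwise. Let $L$ be the number of low agents. The active sellers are exactly the low sellers, and every high buyer is active. Let $W$ count the active sellers and the inactive buyers. Then
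\begin{equation}\label{eq:W}
B-S=M-W\qquad\text{and}\qquad S\le W\le L .
\end{equation}
We condition on $L$. If $L$ is small, then the loss is unlikely.

\begin{lemma}\label{lem:loss}
If $L\le M$, then $\Pr[\cF\mid L]\le L/T$. Moreover, $\Pr[\cF\mid L=M,B,S]\le S/N$.
\end{lemma}

If $L$ is large, a loss still requires $W\le M$. This event may be very rare, so we have to bound the gain conditionally on it. The next lemma shows that the conditioning leaves many sellers active.

\begin{lemma}\label{lem:sample}
Fix $L$ and integers $w,j\ge0$ with $w+j\le L$ and $\Pr[W\le w\mid L]>0$. Let $A$ be the set of active sellers. Let $R$ be the set of sellers among $w$ agents drawn without replacement from $N$ sellers and $M-j$ buyers. For every function $f$ that is nondecreasing under inclusion,
\[
\E[f(A)\mid L,\,W\le w]\ge\E[f(R)].
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:str}.

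\subsection{Comparing the Gain and the Loss}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Here $M=m$, $N=n+k$ and $Y=0$. By \eqref{eq:level}, it is enough to show that $\E[G-\ind{\cF}\mid L]\ge0$ for all $t$ and $L$.

\textbf{Case 1: $L\le m$.} By \eqref{eq:W} we have $S\le B$, so $G=Z$ and $\E[G\mid L]=kL/T$. Now apply Lemma~\ref{lem:loss}.

\textbf{Case 2: $L\ge m+1$.} If $W>m+1$, then $\cF$ does not occur and $G-\ind{\cF}\ge0$. If $W\le m+1$, we claim that
\[
G-\ind{\cF}\ge f(A):=Z-1+\ind{S-Z\ge m+1}.
\]
Indeed, if $W\le m$, then $G=Z$ and $f(A)=Z-1$. If $W=m+1$, then $S=B+1$, so $\cF$ does not occur and $G=\max\{Z-1,0\}$. In this case the indicator in $f$ vanishes unless $Z=0$.

The numbers $Z$ and $S-Z$ count the new and the old sellers in $A$, so $f$ is nondecreasing. Lemma~\ref{lem:sample} with $w=m+1$ and $j=0$ gives
\[
\E[f(A)\mid L,\,W\le m+1]\ge\frac{k(m+1)}T-1+\binom n{m+1}\Big/\binom T{m+1}.
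\]
If $(k-1)m\ge n$, the first term is already at least $1$. If $\binom k2\ge n$, the right side is nonnegative by Claim~\ref{claim:binom}.
\end{proof}

\section{Randomized Trade Reduction}\label{sec:rand}

With one new seller, the expected gain at a level with $S\le B$ is $S/N$. In a balanced market this can be about $1/2$ at levels where STR loses a whole trade. We therefore need a mechanism that loses less than half a trade at such levels. We first give a condition under which a cancellation probability can be implemented.

\subsection{Reduction Rules}

\begin{definition}
A \emph{reduction rule} is a probability $\eta$ of cancelling the marginal pair that depends only on $(r,b,s,b^-,s^+,s^{(r-1)})$ and the market size, is nonincreasing in $b$, and is nondecreasing in $s$.
\end{definition}

The VCG prices are $p_B=\max\{s,b^-\}$ and $p_S=\min\{b,s^+\}$. Let $\Delta=p_S-p_B\ge0$, so that VCG runs a deficit of $r\Delta$. For an efficient agent $i$, fix the other bids and let her bid range over $(p_B,b)$ if she is a buyer, or over $(s,p_S)$ if she is a seller. She is marginal throughout this range. Let $I_i$ be the integral of the cancellation probability over it.

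\begin{lemma}\label{lem:impl}
A reduction rule is implemented by a feasible mechanism if, on every profile with $r\geq 1$,
\begin{equation}\label{eq:budget}
\sum_{i\text{ efficient}}I_i\ \ge\ r\Delta+\eta\,(b-s).
\end{equation}
\end{lemma}

The lemmas of this section are proved in Appendix~\ref{app:rand}. In the arguments below, we regard the new agents as chosen uniformly from their sides, independently of the values.

\subsection{One Seller Suffices}

Let $\kappa(0)=\kappa(1)=1$, and let $\kappa(r)=0.42+\frac1{4r}$ for $r\ge2$. For $r=1$ we follow STR, so $\eta=\ind{b<s^+}$. For $r\ge2$ we put $z=\max\{s^{(r-1)},b^-\}$ and
\begin{equation}\label{eq:rule1}
\eta=\min\Bigl\{1,\frac{\kappa(r)\,\lambda}{b-s}\Bigr\},\qquad\text{where}\qquad
\lambda=\begin{cases}b-\min\{s,z\}&\text{if }b<s^+,\\ s^+-z&\text{if }b\ge s^+.\end{cases}
\end{equation}
If $b=s$, we take $\eta=1$ in \eqref{eq:rule1}.

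Unlike STR, this rule sometimes cancels a strong buyer. The probability of doing so is inversely proportional to $b-s$. The loss thus stays bounded, while the integrals $I_i$ acquire logarithmic terms. These terms balance the budget with $\kappa$ close to $1/(1+\ln4)\approx0.419$, which is less than $1/2$.

\begin{lemma}\label{lem:rule1}
The rule above is a reduction rule and satisfies \eqref{eq:budget}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Feasibility follows from Lemmas~\ref{lem:impl} and~\ref{lem:rule1}. Here $M=m$, $N=n+1$ and $G=Z\cdot\ind{S\le B}$. Given the values, the expected gain is $(S/N)\ind{S\le B}$.

We distribute the loss over the levels as follows. For $r\ge2$ we have $\eta(b-s)\le\kappa(r)\lambda$. Here $\lambda$ is the length of the union of $[z,p_S)$ and the set of levels at which $\cF$ holds. For $t\in[z,p_S)$ we have $B=r$ and $S\in\{r-1,r\}$. As $\kappa$ is nonincreasing,
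\[
\eta\,(b-s)\le\int C\,dt,\qquad\text{where}\quad C=\kappa(S)\cdot\ind{\cF\text{ holds or }0\le B-S\le1}.
\]
This also holds for $r=1$. It remains to show that $\E[G-C\mid L]\ge0$.

\textbf{Case 1: $L\le m-2$.} By \eqref{eq:W}, $B-S\ge2$. Hence $C\le\ind{\cF}$ and $\E[G\mid L]=L/T$, and Lemma~\ref{lem:loss} applies.

\textbf{Case 2: $L\ge m-1$.} The function $f(x)=x/N-\kappa(x)$ is increasing, and
\[
\E[G-C\mid L]\ge\E\bigl[f(S)\ind{W\le m}\mid L\bigr].
\]
Let $X$ count the sellers among $m-1$ agents drawn without replacement from all $T$ agents. If $L=m-1$, then $W\le m$ surely and $S$ is distributed as $X$. If $L\ge m$, apply Lemma~\ref{lem:sample} with $w=m$ and $j=0$, and discard one draw. In both cases,
\[
\E[f(S)\mid L,\,W\le m]\ge\E[f(X)]=\frac{m-1}{m+n+1}-\E[\kappa(X)].
\]
By Claim~\ref{claim:kappa}, this is nonnegative when $m\ge\max\{n,20\}$.
\end{proof}

\subsection{One Agent on Each Side Suffices in Every Market}

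Now $M=m+1$ and $N=n+1$. By Remark~\ref{rem:sym} we may assume that $m\ge n$. Put
\[
\alpha=\frac m{m+n},\qquad\beta=\frac n{m+n},\qquad\gamma_r=\frac{r-1}N\,\beta,
\]
and define
\begin{equation}\label{eq:rule2}
\eta=\begin{cases}
0&\text{if both marginal agents are strong},\\
\alpha&\text{if only the buyer is weak},\\
\beta&\text{if only the seller is weak},\\
1-\gamma_r&\text{if both are weak}.
\end{cases}
\end{equation}
Without $\gamma_r$, this would be a mixture of STR and BTR with weights $\alpha$ and $\beta$. The term $\gamma_r$ takes care of the levels at which $B=S$.

\begin{lemma}\label{lem:rule2}
The rule \eqref{eq:rule2} is a reduction rule and satisfies \eqref{eq:budget}.
\end{lemma}

\begin{lemma}\label{lem:tie}
Let $D=G-\eta\cdot\ind{s\le t<b}$. At every level, $\E[D\cdot\ind{B=S}]\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Feasibility follows from Lemmas~\ref{lem:impl} and~\ref{lem:rule2}. Suppose that $S<B$. Then $G=Z$. If moreover $s\le t<b$, then $S=r$ and $b^->t\ge s$, so the marginal seller is strong. Therefore
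\[
\E[D\cdot\ind{S<B}\mid L]=\E\bigl[(S/N-\alpha\ind{\cF})\,\ind{W\le M-1}\mid L\bigr].
\]
For $L<M$, we have $W\le M-1$ surely and $\E[S/N\mid L]=L/T$. The right side is then nonnegative by the first part of Lemma~\ref{lem:loss}. For $L=M$, it is nonnegative by the second part. For $L>M$, Lemma~\ref{lem:sample} with $w=M-1$ and $j=2$ gives
\[
\E[S/N\mid L,\,W\le M-1]\ge\frac{M-1}{T-2}=\alpha .
\]
Thus $\E[D\cdot\ind{S<B}]\ge0$. This argument used neither $m\ge n$ nor $\gamma_r$. Exchanging the two sides and reversing the quantiles therefore gives $\E[D\cdot\ind{B<S}]\ge0$. Lemma~\ref{lem:tie} and \eqref{eq:level} complete the proof.
\end{proof}

\section{Recruiting the Larger Side}\label{sec:lb}

Our lower bounds for general mechanisms rest on the following standard fact.

\begin{fact}\label{fact:util}
In a feasible mechanism, the expected utilities at any profile are nonnegative and sum to at most the expected GFT. If a buyer of value $v$ would trade with probability $x$ by bidding $v'<v$, then her expected utility is at least $(v-v')x$. The symmetric statement holds for sellers.
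\end{fact}

The first statement is IR and WBB. The second follows from DSIC at $v$ and IR at $v'$.

The instance below forces a loss on profiles with exactly $m$ cheap sellers. We choose the parameters so that this loss outweighs everything the new sellers can add.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $N=n+k$, $K=N-m+1$, $q=1/(150k)$ and $p=\min\{q,1/(2m)\}$. The hypothesis gives $K\ge n/2$, $nq\ge4m$ and $nq^2\ge16$. In particular, $pnq\ge2$.

A buyer has value $1/3$ with probability $p$, and value $1$ otherwise. A seller has value $0$ with probability $q$, value $2/3$ with probability $(1-q)/K$, and value $1$ otherwise. Since $p\le q$, we have $F_B$ FSD $F_S$. Let $\pi_i$ be the probability that exactly $i$ of the $N$ sellers have value $0$. For $1\le i\le m$,
\begin{equation}\label{eq:ratio}
\frac{\pi_{i-1}}{\pi_i}=\frac{i(1-q)}{(N-i+1)q}\le\frac{2m}{nq}\le\min\Bigl\{\frac12,\,mp\Bigr\}.
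\end{equation}

\textbf{The gain.} A new seller raises the first best by at most $1$. She raises it only if her value is below $1$, which has probability at most $2q$, and fewer than $m$ old sellers have value $0$. By \eqref{eq:ratio}, the latter event has probability at most $(1-q)^{-k}\sum_{i<m}\pi_i\le2\pi_{m-1}/(1-kq)$. Hence
\[
\OPT(m,N)-\OPT(m,n)\le\frac{4kq}{1-kq}\,\pi_{m-1}=\frac4{149}\,\pi_{m-1}.
\]

\textbf{The loss.} In a \emph{base} profile, exactly $m$ sellers have value $0$ and all other agents have value $1$. A profile of \emph{type I} arises from a base profile by raising one seller from $0$ to $2/3$. A profile of \emph{type II} arises by lowering one buyer to $1/3$. Profiles of the same type are equally likely, and each determines its base profile and its modified agent.

Let $y$ and $x$ be the probabilities that the modified agent trades, averaged over type I and type II respectively. Averaging Fact~\ref{fact:util} over the base profiles gives $\frac23m(x+y)\le m$. Thus $(1-x)+(1-y)\ge\frac12$.

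On both types the first best is $m-1+\frac13$, and the GFT is at most $m-1$ if the modified agent does not trade. We have $(1-p)^m\ge\frac12$ and $(1-1/K)^{K-1}\ge1/e$. So type I has probability at least $\pi_{m-1}/(2e)$. Type II has probability at least $mp\,\pi_m/(2e)$, which is at least $\pi_{m-1}/(2e)$ by \eqref{eq:ratio}. The mechanism therefore falls short of $\OPT(m,N)$ by at least
\[
\frac13\cdot\frac12\cdot\frac{\pi_{m-1}}{2e}>\frac4{149}\,\pi_{m-1}.\qedhere
\]
\end{proof}

\section{Summary}

Under stochastic dominance, the optimal number of recruits per side is $2$ for STR and $1$ for general feasible mechanisms. On the smaller side alone, two recruits always suffice, and one suffices as soon as the larger side has $20$ agents. On the larger side alone, we determined the number up to a constant factor.

Two questions remain. For $2\le m\le19$ and $n\le m$, the optimal number of new sellers is one or two, and we have not determined which. We also do not know whether Theorems~\ref{thm:one} and~\ref{thm:pair} can be achieved by deterministic mechanisms.

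\begin{thebibliography}{99}

\bibitem{BGG20} M.~Babaioff, K.~Goldner, and Y.~A. Gonczarowski. Bulow-Klemperer-style results for welfare maximization in two-sided markets. In \emph{SODA}, pages 2452--2471, 2020.

\bibitem{BN04} M.~Babaioff and N.~Nisan. Concurrent auctions across the supply chain. \emph{Journal of Artificial Intelligence Research}, 21:595--629, 2004.

\bibitem{BNS26} M.~Babaioff, N.~Nisan, and A.~Shaulker. The power and limits of money burning in bilateral trade. arXiv:2611.05505, 2026.

\bibitem{BWZ26} X.~Bei, W.~Wu, and S.~Zhou. The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.

\bibitem{BK96} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1):180--194, 1996.

\bibitem{CLMZ24} Y.~Cai, C.~Liaw, A.~Mehta, and M.~Zhao. The power of two-sided recruitment in two-sided markets. In \emph{STOC}, 2024. arXiv:2307.03844.

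\bibitem{DMSW22} Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, pages 718--721, 2022.

\bibitem{McAfee92} R.~P. McAfee. A dominant strategy double auction. \emph{Journal of Economic Theory}, 56(2):434--450, 1992.

\bibitem{Myerson81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{MS83} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\end{thebibliography}

\appendix

\section{Basic Facts and Claims}

\begin{claim}\label{claim:binom}
If $\binom k2\ge n$ and $T=m+n+k$, then $\binom n{m+1}\big/\binom T{m+1}\ge1-k(m+1)/T$.
\end{claim}
\begin{proof}
Let $d=k-1$. The right side equals $(n-dm)/T$, so we may assume that $n>dm$. For $1\le i\le m$,
\[
\frac{n-i}{n+d+i}=1-\frac{2i+d}{n+d+i}\ \ge\ 1-\frac d{n-d(i-1)}=\frac{n-di}{n-d(i-1)}.
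\]
Indeed, after clearing denominators the inequality reads $2(n-d(i-1))\le d(d+1)$, which holds by hypothesis. Multiplying over $i$,
\[
\binom n{m+1}\Big/\binom T{m+1}=\frac nT\prod_{i=1}^m\frac{n-i}{n+d+i}\ge\frac{n-dm}T.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:kappa}
Let $m\ge\max\{n,20\}$. Let $X$ count the sellers among $m-1$ agents drawn without replacement from $m$ buyers and $n+1$ sellers. Then $\E[\kappa(X)]\le\frac{m-1}{m+n+1}$.
\end{claim}
\begin{proof}
We first check that $\kappa(x)\le0.43+\frac{3.42}{(x+1)(x+2)}$ for all integers $x\ge0$. This is clear for $x\le1$ and for $x\ge25$. For the other $x$ it is equivalent to $(25-x)(x+3+2/x)\le342$, and the left side is at most $(25-x)(x+4)<211$.

Next, $\binom{n+1}x/((x+1)(x+2))=\binom{n+3}{x+2}/((n+2)(n+3))$. By Vandermonde's identity,
\[
\E\Bigl[\frac1{(X+1)(X+2)}\Bigr]\le\frac{\binom{m+n+3}{m+1}}{(n+2)(n+3)\binom{m+n+1}{m-1}}.
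\]
Consequently,
\[
\E[\kappa(X)]\le H(m,n):=0.43+3.42\cdot\frac{(m+n+2)(m+n+3)}{m(m+1)(n+2)(n+3)}.
\]
The function $H$ is decreasing in both arguments. The table covers all $n$; its last row uses $\frac{m-1}{m+n+1}\ge\frac{m-1}{2m+1}$.
\begin{center}
\begin{tabular}{c|c|c}
range of $n$ & lower bound on $\frac{m-1}{m+n+1}$ & upper bound on $H(m,n)$\\ \hline
$1\le n\le2$ & $19/23>0.826$ & $H(20,1)<0.805$\\
$3\le n\le10$ & $19/31>0.612$ & $H(20,3)<0.607$\\
$11\le n\le18$ & $19/39>0.487$ & $H(20,11)<0.481$\\
$n\ge19$ & $19/41>0.463$ & $H(20,19)<0.461$
\end{tabular}
\end{center}
In each row the first bound exceeds the second.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:str}}\label{app:str}

\subsection{Proof of Lemma~\ref{lem:loss}}

\begin{proof}
List the agents by increasing quantile. Given $L$, the list is a uniformly random permutation whose first $L$ entries are the low agents.

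We claim that on $\cF$, positions $L+1,\dots,M+1$ all hold buyers. Otherwise, consider the first seller in these positions. Since $S=r$, she is the $(r+1)$-th seller in the list and has value $s^+$. At most $M-r$ buyers precede her, so at least $r$ buyers follow her. By FSD this gives $b\ge s^+$, contradicting $\cF$. Therefore
\[
\Pr[\cF\mid L]\le\prod_{i=0}^{M-L}\frac{M-i}{T-i}=\frac LT\prod_{i=1}^{M-L}\frac{M+1-i}{T-i}\le\frac LT.
\]
If $L=M$, there are $N$ high agents, of whom exactly $S$ are buyers. Their order is still uniform given $B$ and $S$. So position $M+1$ holds a buyer with probability $S/N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

\begin{proof}
We may assume that $F_S(t)>0$, since otherwise $L=w=0$. Mark every active low buyer, and mark each high buyer independently with probability $1-F_B(t)/F_S(t)$. A buyer is then marked with the same probability whether she is low or high. Hence the marked set is independent of the set of low agents. Note that $W$ is the number of unmarked low agents.

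Condition on a marked set for which $W\le w$ is possible, and let $a$ be its size. The low agents form a uniform $L$-subset. With $d=L-w$, we have $j\le d\le a$. For $0\le x\le w$, the probability that $W=x$ is proportional to
\[
\binom{T-a}x\binom a{L-x}=\binom{T-a}x\binom{a-d}{w-x}\cdot\frac{\binom ad}{\binom{L-x}d}.
\]
Without the last factor, these weights describe the number of unmarked agents in $w$ draws from $T-a$ unmarked and $a-d$ marked agents. The last factor is nondecreasing in $x$. So $W$, conditioned on $W\le w$, stochastically dominates this number. It also dominates the corresponding number with $a-j\ge a-d$ marked agents, and this is the experiment that defines $R$.

In both experiments, the set of selected unmarked agents is uniform given its size. All sellers are unmarked, so the experiments can be coupled with $R\subseteq A$. Averaging over the marked set proves the lemma.
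\end{proof}

\section{Missing Proofs from Section~\ref{sec:rand}}\label{app:rand}

\subsection{Proof of Lemma~\ref{lem:impl}}

\begin{proof}
Fix all bids but that of one buyer. As long as she is efficient, the set of efficient agents does not depend on her bid, and her threshold for being efficient is $p_B$. As her bid rises, her trading probability is first $0$, then $1-\eta$ while she is marginal, and then $1$. It is thus nondecreasing. The situation for sellers is symmetric.

By Myerson's characterization \cite{Myerson81}, a monotone allocation is DSIC if each buyer's expected utility is the integral of her trading probability over lower bids, and each seller's is the integral over higher bids. These utilities are $0$ for agents who are not efficient. For efficient buyers and sellers with bids $b_i$ and $s_i$, they are
\[
U_i=b_i-p_B-I_i\ge0\qquad\text{and}\qquad U_i=p_S-s_i-I_i\ge0.
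\]
Let $V$ be the first-best GFT of the profile. Then $\sum_iU_i=V+r\Delta-\sum_iI_i$. So \eqref{eq:budget} says that $\sum_iU_i$ is at most the expected GFT, $V-\eta(b-s)$.

We now specify the payments through the realized utilities, computed from the bids. Agents who do not trade pay and receive nothing. A marginal agent who trades gets utility $U_i/(1-\eta)$, which is at most $b-s$ by monotonicity. Let $Q$ be the realized GFT less the realized utilities of the marginal pair. Then $Q\ge0$. This is clear if the pair is cancelled. If it trades and $r\ge2$, the GFT is at least $2(b-s)$. If it trades and $r=1$, use $\sum_iU_i\le(1-\eta)(b-s)$.

Give every other efficient agent utility $U_iQ/\E[Q]$, or $0$ if $\E[Q]=0$. The $U_i$ of these agents sum to at most $\E[Q]$. Hence each agent has expected utility $U_i$, and the realized utilities are nonnegative and sum to at most the realized GFT. The mechanism is thus DSIC, and it is IR and WBB for every outcome.
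\end{proof}

\subsection{Proof of Lemma~\ref{lem:rule1}}

\begin{proof}
For $r=1$ the rule is monotone, the buyer's integral is $\Delta$, and the seller's is $\eta(b-s)$. So \eqref{eq:budget} holds. From now on let $r\ge2$, and write $\kappa=\kappa(r)$ and $\eta=\eta(b,s,z)$.

For $b<s^+$ we have $\lambda/(b-s)=\max\{1,(b-z)/(b-s)\}$. For $b\ge s^+$ we have $\lambda/(b-s)=(s^+-z)/(b-s)$. Both expressions are nonincreasing in $b$ and nondecreasing in $s$, and there is no upward jump at $b=s^+$. So $\eta$ is a reduction rule.

Define
\[
J_B(z)=\int_{p_B}^b\eta(x,s,z)\,dx,\qquad J_S(z)=\int_s^{p_S}\eta(b,y,z)\,dy.
\]
Every efficient buyer has $I_i=J_B(z)$, and the marginal seller has $I_i=J_S(z)$. When another efficient seller raises her bid above $s$, the parameter $z$ becomes $\max\{s,b^-\}=p_B$. So \eqref{eq:budget} reads
\begin{equation}\label{eq:budget1}
rJ_B(z)+J_S(z)+(r-1)J_S(p_B)\ge r\Delta+\eta(b,s,z)(b-s).
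\end{equation}
We may assume that $b>s$, since otherwise the right side is $0$.

\textbf{Reduction to $z=p_B$.} We always have $z\le p_B$. Suppose that $z<p_B$, which forces $p_B=s$. Treat $z\le s$ as a free parameter, and let $z_0<s$ solve $\kappa(p_S-z_0)=b-s$.

For $z\le z_0$ we have $\eta=1$. Monotonicity then gives $J_B(z)=b-s\ge\Delta$ and $J_S(z)=\Delta$, so \eqref{eq:budget1} holds. On $[z_0,s]$, the right side of \eqref{eq:budget1} is affine in $z$. The left side is concave, because each integrand is the minimum of $1$ and an affine function of $z$. So it suffices to treat $z=p_B$.

Let $z=p_B$ and $\Lambda=1+\ln4>2.386$. The definition of $\kappa$ gives
\begin{equation}\label{eq:kappa}
2+\ln(1/\kappa)\ge\Lambda\qquad\text{and}\qquad(r\Lambda-1)\kappa\ge r.
\end{equation}
The first inequality holds as $\kappa\le0.545<e/4$. The second holds as $(r\Lambda-1)\kappa=0.42\Lambda r+\Lambda/4-\kappa$, with $0.42\Lambda>1$ and $\Lambda/4>\kappa$. We have to show that $r(J_B+J_S)-\eta(b-s)\ge r\Delta$.

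\textbf{Case 1: $b<s^+$.} Here $\Delta=b-z$ and $\eta=\kappa$. Direct integration gives
\[
J_B=\kappa\Delta,\qquad J_S=\kappa(z-s)+\kappa\Delta\bigl(1+\ln(1/\kappa)\bigr).
\]
Since $\eta(b-s)=\kappa\Delta+\kappa(z-s)$, the claim follows from \eqref{eq:kappa}.

\textbf{Case 2: $b\ge s^+$.} Here $\Delta=s^+-z$, and we may assume that $\Delta>0$. Put $w=\kappa\Delta$, $h=s^+-s\ge\Delta$ and $g=b-s^+\ge0$. Then $\eta(b-s)=w$, and
\[
J_B=w+w\ln\frac{h+g}h,\qquad J_S=\int_g^{h+g}\min\{1,w/y\}\,dy.
\]
If $g\ge w$, then
\[
J_B+J_S=w\Bigl(1+\ln\frac{(h+g)^2}{hg}\Bigr)\ge\Lambda w.
\]
If $0\le g\le w$, then
\[
J_B+J_S=2w-g+w\ln\frac{(h+g)^2}{hw}.
\]
This is concave in $g$. It is at least $\Lambda w$ at $g=w$ by the previous display, and at least $w(2+\ln(1/\kappa))\ge\Lambda w$ at $g=0$. So $J_B+J_S\ge\Lambda w$ for all $g$. By \eqref{eq:kappa}, $r(J_B+J_S)-w\ge(r\Lambda-1)\kappa\Delta\ge r\Delta$.
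\end{proof}

\subsection{Proof of Lemma~\ref{lem:rule2}}

\begin{proof}
Monotonicity follows from $\beta\le\alpha\le1-\gamma_r$. Let $\eta'$ be the value of the rule when the marginal buyer is made weak and the seller's status is kept. Define $\eta''$ likewise with the seller made weak. Each efficient buyer has $I_i=\eta'\Delta+\eta(b-p_S)$, and each efficient seller has $I_i=\eta''\Delta+\eta(p_B-s)$. As $b-s=(b-p_S)+\Delta+(p_B-s)$, it suffices to show that
\[
r(\eta'+\eta'')\ge r+\eta.
\]
If both agents are strong, then $\eta=0$ and $\eta'+\eta''=\alpha+\beta=1$. Otherwise $\eta'+\eta''=\eta+1-\gamma_r$, and we need $(r-1)\eta\ge r\gamma_r$. This holds because $\eta\ge\beta$ and $r\le N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tie}}

\begin{proof}
If $B=S$, then $r=S$ and $G=\max\{Y,Z\}$. Averaging over the choice of the new agents turns $D$ into
\[
(1-\eta)-\frac{(N-r)(M-r)}{MN}.
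\]
This includes the case $r=0$, where $\eta=0$.

Split the quantiles at $F_B(t)$ and $F_S(t)$ into a bottom, a middle and a top interval. Condition on the set of middle agents, say $u$ buyers and $v$ sellers, and let $T'=T-u-v$. By \eqref{eq:W}, $B=S$ holds exactly when there are $M-v$ bottom agents, and hence $N-u$ top agents. Condition on this as well. The $T'$ agents outside the middle are still in uniformly random order.

The product $(N-r)(M-r)$ counts the pairs of a top seller and a bottom buyer. If one of $N-v$, $M-u$, $N-u$, $M-v$ is zero, there is no such pair and we are done. Otherwise,
\[
\theta:=\E\Bigl[\frac{(N-r)(M-r)}{MN}\Bigr]=\frac{(N-v)(M-u)(N-u)(M-v)}{MN\,T'(T'-1)},
\]
and we must show that $\E[1-\eta]\ge\theta$.

Suppose that $u=0$. The lowest top agent is a seller with probability $(N-v)/T'$. In that event all active buyers have higher quantiles than she does, so either $r=0$ or the marginal buyer is strong. Symmetrically, if $v=0$, then with probability at least $(M-u)/T'$ either $r=0$ or the marginal seller is strong. By \eqref{eq:rule2},
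\begin{equation}\label{eq:strong}
\E[1-\eta]\ge\alpha\,\frac{N-v}{T'}\,\ind{u=0}+\beta\,\frac{M-u}{T'}\,\ind{v=0}.
\end{equation}

\textbf{Case 1: $u=v=0$.} Since $M\ge N$, the right side of \eqref{eq:strong} is at least $N/T\ge MN/(T(T-1))=\theta$.

\textbf{Case 2: exactly one of $u,v$ is zero.} If $u=0$ and $v\ge1$, then
\[
\theta=\frac{N-v}{T'}\cdot\frac{M-v}{T-v-1}\le\frac{N-v}{T'}\cdot\frac{M-1}{T-2}=\alpha\,\frac{N-v}{T'},
\]
and \eqref{eq:strong} applies. The other possibility is symmetric.

\textbf{Case 3: $u,v\ge1$.} Now $r\ge1$ and $1-\eta\ge\gamma_r$. From $\E[r]=v+(N-v)(M-v)/T'$ we get
\[
T'\,\E[r-1]-(N-u)(M-v)=(u-1)(M-v)+(v-1)(N-u)\ge0.
\]
Hence $\E[1-\eta]\ge\beta(N-u)(M-v)/(NT')$. The function $xy/(x+y-1)$ is nondecreasing in $x,y\ge1$, so
\[
\frac{(N-v)(M-u)}{M(T'-1)}\le\frac{mn}{(m+1)(m+n-1)}\le\frac n{m+n}=\beta.
\]
Together these give $\E[1-\eta]\ge\theta$.
\end{proof}

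\section{Lower Bounds for Few Recruits}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
(a) Let $x>0$ be small. Every agent has value $1+x$ with probability $x$. Otherwise a buyer has value $1$ and a seller has value $0$. Then $F_B$ FSD $F_S$ and $\OPT(m,n)\ge n(1-x)$.

Consider STR with $M\ge n$ buyers and $n+1$ sellers. If no seller has value $1+x$, it makes $n$ trades. If exactly one seller and no buyer has value $1+x$, it makes $n-1$ trades. The remaining profiles have probability $O(x^2)$, and the buyers' values in excess of $1$ contribute $O(x^2)$ in expectation. So $\STR(M,n+1)=n-(n+1)x+O(x^2)$, which is less than $n(1-x)$ for small $x$.

(b) Let $F_B=F_S$ be uniform on $\{0,\frac13,\frac23,1\}$. A mechanism with GFT $\OPT(m,n)$ must be efficient on every profile. Take the profile with one buyer at $1$, one seller at $0$, the other buyers at $0$ and the other sellers at $1$. The first buyer would still trade at bid $\frac13$, and the first seller at bid $\frac23$. By Fact~\ref{fact:util}, their utilities sum to at least $\frac43$. This exceeds the GFT, a contradiction.

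(c) For $0\le s<b<1$, consider the two profiles in which the buyer bids $b$, one seller bids $s$ and the other bids $1$. Let $\tau(b,s)$ be the probability that the seller bidding $s$ trades, averaged over the two profiles. The average GFT is at most $\tau(b,s)(b-s)$.

Let $\tau_0$ be the infimum of $\tau$. Apply Fact~\ref{fact:util}, letting the buyer's bid tend to $s$ and the seller's bid tend to $b$. Each of these two agents has average utility at least $\tau_0(b-s)$. Hence $\tau(b,s)\ge2\tau_0$ everywhere, and so $\tau_0=0$.

Fix $s<b$ with $\tau=\tau(b,s)<\frac12$. Let every agent have value $1$ with probability $x$. Otherwise the buyer has value $b$ and a seller has value $s$. Then $F_B$ FSD $F_S$. With $\mu=b-s+x(1-b)$, we have $\OPT(1,1)=(1-x)\mu$. The mechanism obtains at most
\[
\mu-2x(1-x)^2(1-\tau)(b-s).
\]
Since $2(1-\tau)>1$, this is less than $\OPT(1,1)$ for small $x$.
\end{proof}

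\end{document}
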